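# Approximation threshold for emitter CNOT minimization in photonic graph state generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photonic graph states can be produced deterministically by quantum emitters, and a leading cost is the number of CNOT gates between the emitters. Existing efficient optimizers for this cost are heuristic, and the optimization problem has been conjectured to be NP-hard. Here we prove the conjecture and determine, up to subpolynomial factors in the worst case, how well the optimum can be approximated. Consider a connected graph with $n_p$ photons whose emission ordering requires $n_e$ emitters. We give a polynomial-time algorithm that uses $n_e$ emitters and comes within a factor $\mathcal O(n_e\log n_p)$ of the minimal CNOT count. By a reduction from syndrome decoding, we show that a factor $n_e^{1-\epsilon}$ is NP-hard to achieve for every $\epsilon>0$. Polynomial hardness persists with non-Clifford gates, postselection, and a sublinear power of $n_e$ spare emitters. Finally, we prove that a repeater graph state with $n$ core photons requires exactly $n-2$ emitter CNOTs, even when the ordering and the number of emitters can be chosen freely.

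## I. Introduction

Graph states are the basic resource of photonic quantum computers and all-photonic repeaters [1]. Since photons do not interact, deterministic schemes create entanglement in matter qubits and pass it to the photons during emission [2]. Li, Economou, and Barnes [3] determined the minimal number of emitters for a given emission ordering, and constructed a circuit that attains it.

The number of emitter CNOTs is much less well understood. Takou, Barnes, and Economou [4] designed optimizers that lower it by up to 75% relative to a naive implementation of Ref. [3], and argued that exact minimization is probably NP-hard. Further empirical reductions were obtained with a graphical framework [5] and by reordering the photons [6]. Ref. [7] bounded the count by $\mathcal O(n_pn_e)$. None of these results bounds the ratio between the circuit found and the best possible one. For repeater graph states (RGSs), Refs. [4,8] found circuits with $n-2$ CNOTs, with optimality supported by numerical searches.

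Optimal synthesis of CNOT and Clifford unitaries was recently proved NP-hard [9–11], and Ref. [9] also excludes an approximation scheme. These results concern a prescribed unitary, whereas emitter protocols prepare a state with free emissions and measurements. Ref. [12] uses syndrome decoding as a subroutine for CNOT synthesis, which is the opposite direction to that needed for hardness.

We obtain the following results:

- Minimizing emitter CNOTs is NP-hard, even within a factor $n_e^{1-\epsilon}$ and for connected bipartite graphs. The exponent uses a recent theorem of Song on syndrome decoding [13,14]. Hardness within every constant factor needs only the classical result of Ref. [15].
- A polynomial-time algorithm achieves the factor $\mathcal O(n_e\log n_p)$ on every connected graph. The exponent of $n_e$ is therefore optimal unless P = NP.
- Every Clifford protocol for an RGS with $n$ core photons needs $n-2$ emitter CNOTs. The same holds with extra leaves and for the encoded RGSs of Ref. [4].

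Section II defines the model. Section III proves the hardness result, Sec. IV develops the algorithm, and Sec. V treats repeater graphs.

## II. Generation protocols and their cost

Let $G$ be a connected graph whose vertices $1,\dots,n_p$ are emitted in this order. A *protocol* starts with emitters in $|0\rangle$ and ends with the photons in $|G\rangle$. It consists of single-qubit Clifford gates, emitter CNOTs, emissions $|a\rangle\mapsto|a\rangle|a\rangle$, and single-emitter $Z$ measurements with Pauli feedforward.

The height $h(\tau)$ is the entanglement entropy of photons $1,\dots,\tau$. The minimal number of emitters is $n_e=\max_\tau h(\tau)$ [3]. We write $c(G)$ for the least number of emitter CNOTs in a protocol with $n_e$ emitters.

An *unrestricted protocol* may also use arbitrary one- and two-emitter operations, arbitrary single-photon unitaries, adaptivity, and postselection. Its cost is the least number of two-emitter operations on a measurement branch that outputs $|G\rangle$ exactly.

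For lower bounds, we fix such a branch and project the emitters at the end onto a basis state of nonzero amplitude. This writes $|G\rangle$, up to normalization, as a tensor network made of two-dimensional emitter wires. The *emission basis* of a photon is the image of the computational basis under the gates applied to that photon. Projecting a photon onto a vector of its emission basis replaces the emission by some $|a\rangle\langle a|$, which cuts the wire.

Since $G$ is connected, $|G\rangle$ does not factorize. All photons therefore come from one group of emitters connected by CNOTs. This group has at least $n_e$ members, so

$$c(G)\ge n_e-1. \tag{1}$$

Throughout, we ignore the signs of Pauli operators, since single-qubit Pauli gates can correct them.

## III. Complexity of minimizing emitter CNOTs

### A. Statement of the result

**Theorem 1.** *Fix a rational $0\le\alpha<1$ and $0<\epsilon<1-\alpha$. Given an ordered connected bipartite graph $G$ and an integer $b$, it is NP-hard to distinguish between the following cases:*

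1. *$c(G)\le b$.*
2. *Every unrestricted protocol for $G$ with at most $n_e+n_e^\alpha$ emitters has cost greater than $n_e^{1-\alpha-\epsilon}\,b$.*

*For $\alpha=0$, this holds for graphs with $n_p=\mathcal O(n_e^4)$.*

In syndrome decoding, we are given linear forms $v_1,\dots,v_m$ and $t$ on $\mathbb F_2^d$. We denote by $w$ the least number of the $v_i$ that sum to $t$. Given also an integer $\rho\ge1$, it is NP-hard to distinguish $w\le\rho$ from $w>\gamma\rho$. This holds for every constant $\gamma$ [15], and for $\gamma=m^{1-\delta}$ with any fixed $0<\delta<1$ [13,14].

Deleting zero and repeated forms does not change $w$ or weaken the gap. After a change of variables, we may assume that the $v_i$ are distinct and nonzero, that they include the $d$ coordinate forms, that $d<m$, and that $t\neq0$. The excluded cases are solved by linear algebra.

The idea is to request each $v_i$ so often that a cheap protocol must keep it in an emitter of its own. No emitter is then left to store $t$, which has to be recomputed whenever it is requested.

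### B. Construction of the target state

Fix integers $s\ge1$ and $N\ge4s$. Take $N$ copies of the instance on disjoint sets of variables, collectively called $x$. This gives $k=Nm$ forms, which we rename $v_1,\dots,v_k$, and targets $t_1,\dots,t_N$. Introduce further variables $y_1,\dots,y_k$.

A *window* consists of $2s+3$ repetitions of the list $v_1,\dots,v_k$. A *round* consists of $9k$ windows, then $t_1,\dots,t_N$, then $9k$ more windows. We assign a form $f_p$ to each photon $p$ by writing down the prefix

$$y_1,\dots,y_k,\quad y_1,\dots,y_k,\quad \sum_i y_i+\sum_j x_j,$$

followed by $R=k^2$ rounds. The target is

$$|\Psi\rangle\propto\sum_{x,y}\ \bigotimes_p|f_p(x,y)\rangle. \tag{2}$$

For each variable, select one photon whose form is that variable. Hadamard gates on all other photons turn $|\Psi\rangle$ into a bipartite graph state $|G\rangle$, in which each unselected photon is adjacent to the variables in its form. All forms are nonzero, and the last photon of the prefix is adjacent to every variable. Hence $G$ is connected.

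### C. Upper bound on the cost

An emitter whose value has been copied to a photon can be erased for free, by an $X$ measurement and a conditional $Z$ on that photon. We use this to generate $|\Psi\rangle$ with $k$ emitters:

1. Prepare all emitters in $|+\rangle$, so that they hold $y$, and emit the first $2k$ photons.
2. Add all values into one emitter and erase the others.
3. Prepare the $Nd<k$ variables $x_j$ on erased emitters. Add them into the emitter holding $\sum_i y_i$, let it emit, and erase it.
4. Compute the remaining forms, so that the emitters hold $v_1,\dots,v_k$.

These steps use at most $2k+k^2\le2R$ CNOTs. Every window is now free. Each target is computed in place, emitted, and uncomputed with $2(w-1)$ CNOTs. At the end, all emitters are erased.

The first $k$ photons of $|\Psi\rangle$ are maximally mixed, so fewer emitters cannot suffice. Thus

$$n_e=k,\qquad c(G)\le2R+2RN(w-1)\le2RNw. \tag{3}$$

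### D. Lower bound on the cost

Consider the network of an unrestricted protocol for $|\Psi\rangle$ with at most $k+s$ emitters. Call a photon *aligned* if its emission basis is the computational basis, up to order and phases.

**Lemma 1.** *Suppose that a region of the network lies within one round. Let its boundary consist of the emissions of a set $Q$ of photons and of $\beta$ other points on emitter wires. Then the forms of the photons emitted inside the region span at most $\beta$ dimensions modulo the forms of the aligned photons in $Q$.*

*Proof.* Project each photon of $Q$ onto a vector of its emission basis, choosing $|0\rangle$ if it is aligned. For a photon that is not aligned, both components of this vector are nonzero. The result is therefore

$$\sum_{z\in V}a_z\bigotimes_{p\notin Q}|f_p(z)\rangle,\qquad a_z\ne0,$$

where $z=(x,y)$ and $V$ is the common kernel of the aligned forms in $Q$.

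The photons outside the region include the prefix and another round, so they determine $z$. The reduced state of the inside photons is thus diagonal with rank $2^D$, where $D$ is the dimension in the statement. After the projection, only $\beta$ wires join the region to the rest of the network. Hence $D\le\beta$. ∎

Fix a round, and let $g$ be the number of two-emitter operations, or *gates*, between its first and last emissions. We will show that

$$g\ge N(w/4-1). \tag{4}$$

Since $k\ge Nw$, we may assume $g<k$.

**Pieces of wire without gates.** Within the round, the gates divide the wires into at most $k+s+2g<4k$ pieces. Let $p<q<r$ be photons emitted on one piece. By Lemma 1 with $\beta=0$, the form $f_q$ lies in the span of the forms of whichever of $p,r$ are aligned. This has two consequences:

- A piece carries at most three distinct forms, since all are nonzero and lie in the span of its first and last forms.
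- If $f_p=f_r$, then $f_q=f_p$, and at least one of $p,r$ is aligned.

Each form thus occupies a consecutive stretch of the piece, and the form changes at most twice along it.

**Quiet windows.** Call a window *quiet* if it contains no gate and no emitter emits two different forms in it. Fewer than $k$ windows contain a gate, and there are fewer than $8k$ changes of form along pieces. Hence there is a quiet window before the targets and another after them.

In a quiet window, each of the $k$ forms needs its own emitter, so no form is shared among more than $s+1$ emitters. Each form occurs $2s+3$ times. Some emitter therefore emits it at least three times, and that emitter has an aligned photon in the window. It follows that all but at most $s$ emitters have an aligned photon in the window.

**Cost of the targets.** Let $C$ consist of the emitters of the $N$ target photons and all emitters connected to them by gates of this round. Then $|C|\le N+g$.

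On every wire of $C$, choose one boundary point in each of the two quiet windows, at an aligned emission whenever possible. These points enclose a region that contains all the targets and has $\beta\le2s$ and $|Q|\le2(N+g)$.

The copies of the instance use disjoint variables. By Lemma 1, at least $N-2s$ targets therefore lie in the span of the forms of $Q$, and each requires at least $w$ forms from its own copy. Thus $(N-2s)w\le2(N+g)$. Since $N\ge4s$, this proves Eq. (4).

### E. Proof of Theorem 1

Choose $N=\lceil(4m^\alpha)^{1/(1-\alpha)}\rceil$, $s=\lfloor k^\alpha\rfloor$, and $b=2RN\rho$. Then $N\ge4s$, $m=\Theta(k^{1-\alpha})$, and $n_p=\mathcal O(k^{4+\alpha})$, so the reduction takes polynomial time.

If $w\le\rho$, Eq. (3) gives $c(G)\le b$. If $w>\gamma\rho$, summing Eq. (4) over the rounds shows that the cost exceeds $(\gamma/8-1/2)b$. With $\gamma=m^{1-\epsilon/2}$, this is at least $n_e^{1-\alpha-\epsilon}b$ for all sufficiently large $m$. Instances with bounded $m$ are solved directly. ∎

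Taking a constant $\gamma$ instead proves hardness within every constant factor from Ref. [15] alone. In particular, no polynomial-time version of the optimizers of Refs. [4,5] always finds a minimal circuit, unless P = NP.

## IV. An optimizer with a performance guarantee

**Theorem 2.** *There is a deterministic polynomial-time algorithm that, for every ordered connected graph $G$, outputs a protocol with $n_e$ emitters and at most*

$$(96\ln n_p+121)(n_e-1)\,c(G)$$

*emitter CNOTs.*

Spending $\mathcal O(n_e)$ CNOTs per photon is not enough, because $c(G)$ can be far smaller than $n_p$. We instead arrange that all but $\mathcal O(c(G)\log n_p)$ photons are emitted for free.

For $n_e=1$, the algorithm of Ref. [3] uses no CNOTs. We assume $n_e\ge2$ from now on and write $c=c(G)\ge1$.

### A. Classes, runs, and links

Call two photons *twins* if they form the support of a weight-two stabilizer of $|G\rangle$. All such stabilizers containing a given photon act on it by the same Pauli. For different supports, this follows from commutation. For equal supports, two different Paulis would decouple the pair from the rest of $G$.

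Twins therefore form *classes*, known as the foliage partition [16]. After local Clifford gates, the twin stabilizers are $Z_iZ_j$. For a class $B$, we write $Z_B$ for $Z$ on any one of its photons, and $X_B$ for $X$ on all of them.

A *joint* at $B$ is a stabilizer with support $\{a\}\cup B\cup\{a'\}$, where the class of $a$ lies entirely before $B$ and that of $a'$ entirely after it. If $|B|\ge2$, we also require it to act by $X$ or $Y$ on every photon of $B$. We call $a$ and $a'$ its *anchors*. On an anchor that has a twin, commutation forces the joint to act by $Z$.

A class is *thin* if it has exactly one joint $g_B$, up to twin stabilizers. There are only $\mathcal O(n_p^2)$ candidates per class, so this can be tested efficiently. For thin classes, we write $B\to B'$ if:

- the later anchor of $g_B$ lies in $B'$;
- the earlier anchor of $g_{B'}$ lies in $B$;
- the restrictions of $g_B$ and $g_{B'}$ to $B$ anticommute.

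By uniqueness of the joints, these arrows form disjoint paths. For each maximal path $B_0\to\dots\to B_{r+1}$ with $r\ge1$, we call $B_1\cup\dots\cup B_r$ a *run*. Classes outside runs are *ordinary*.

The joints at $B_{j-1}$ and $B_{j+1}$ can overlap only on $B_j$, so their anchors there carry the same Pauli. Further local gates, which preserve the twin stabilizers, thus give

$$g_{B_j}=Z_{B_{j-1}}X_{B_j}Z_{B_{j+1}},\qquad 1\le j\le r. \tag{5}$$

In the same frame, $g_{B_{r+1}}$ is $Z_{B_r}$ times an operator on later photons.

A *link* is a pair $(i,j)$, $i<j$, of consecutive members of an ordinary class. For a set $L$ of links, let $L_\tau$ contain those with $i\le\tau<j$. A subset of $L_\tau$ is a *relation* if the product of its operators $Z_i$ is a stabilizer. The relations form a vector space over $\mathbb F_2$, whose dimension we call $\nu_\tau(L)$. The set $L$ is *admissible* if

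$$\nu_\tau(L)\le n_e-h(\tau)\quad\text{for all }\tau. \tag{6}$$

Keeping a link will mean that one emitter stores $Z_i$ from photon $i$ to photon $j$. Equation (6) says that there is room for the redundancy this creates. The choice of $L$ resembles caching under a matroid constraint [17].

The next lemma, proved in Appendix A, relates these objects to the unknown optimum.

**Lemma 2.** *There are at most $40c$ ordinary classes and at most $20c$ runs. Some admissible set $L^*$ omits at most $24c$ links.*

### B. Choosing the links

We use the greedy method for covering problems [18]. Start with all links, and repeatedly delete one that most reduces

$$F(L)=\sum_\tau\max\{0,\ \nu_\tau(L)-n_e+h(\tau)\},$$

until $F(L)=0$.

Deleting a link lowers $\nu_\tau$ by one if the link occurs in a relation at $\tau$, and leaves it unchanged otherwise. The set $L\cap L^*$ is admissible. Hence, if the term for $\tau$ equals $q>0$, at least $q$ links of $L\setminus L^*$ occur in relations at $\tau$. Summing over $\tau$, we see that some deletion lowers $F$ by at least $F/(24c)$.

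Initially $F<n_p^2/2$. The procedure therefore reaches an admissible set after

$$D\le24c\ln(n_p^2/2)+1\le48c\ln n_p \tag{7}$$

deletions.

### C. Constructing the circuit

As in Ref. [3], we work backwards from $|G\rangle|0\rangle^{\otimes n_e}$ and remove the photons in decreasing order. Two operations from that work need no emitter CNOT:

- If $Z_\tau Z_e$ is a stabilizer, emitter $e$ can *absorb* photon $\tau$ by a reversed emission.
- If $e$ is decoupled, a time-reversed measurement followed by an absorption *transfers* the state of photon $\tau$ into $e$.

Suppose that photons $1,\dots,\tau$ remain. Their reduced state is the same as in $|G\rangle$. We use three standard facts about bipartite stabilizer states [19]:

- **(F1)** The stabilizers supported on these photons form a group $\mathcal S_\tau$ of dimension $\tau-h(\tau)$.
- **(F2)** The stabilizers supported on emitters form a group $\mathcal E$ of dimension $n_e-h(\tau)$.
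- **(F3)** If a photonic Pauli $p$ commutes with $\mathcal S_\tau$, then $p\otimes P$ is a stabilizer for some emitter Pauli $P$. This applies to the restriction of any stabilizer of $|G\rangle$ to the remaining photons.

We maintain two invariants, with all the emitters involved distinct:

- **(I1)** Each link $(i,j)\in L_\tau$ has a *locked* emitter $e$ such that $Z_iZ_e$ is a stabilizer.
- **(I2)** Each partly absorbed run has a *reserved* emitter $e$. If its last remaining photon is $u\in B_j$, the following are stabilizers:

$$Z_uZ_e,\qquad Z_{B_{j-1}}X_{B_j\cap[1,u]}X_e. \tag{8}$$

Let $\Lambda$ be generated by the operators $Z_e$ of the locked emitters. By (I1), $\dim(\mathcal E\cap\Lambda)=\nu_\tau(L)$.

Call an emitter Pauli *safe* if it commutes with $\Lambda$ and acts trivially on reserved emitters. A safe $P\notin\Lambda$ acts nontrivially on some emitter $e$ that is neither locked nor reserved. Local gates on such emitters turn $P$ into a product of $Z$'s, and at most $n_e-1$ CNOTs with target $e$ then turn it into $Z_e$. We call this *focusing* $P$. It preserves both invariants.

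There are four cases for removing photon $\tau$.

**Case 1: $\tau$ is the earlier end of a link in $L$.** Its locked emitter $e$ absorbs it. If some $(i,\tau)$ belongs to $L$, then $Z_iZ_e$ is a stabilizer and $e$ stays locked. Otherwise $e$ is released. No CNOT is needed.

**Case 2: $\tau$ lies in a partly absorbed run.** Its reserved emitter $e$ absorbs it. If $\tau$ is not the first photon of its class $B_j$, Eq. (8) now holds for the preceding photon of $B_j$. If $\tau$ is the first photon of $B_1$, we release $e$.

Otherwise, $g_{B_{j-1}}$ with anchor $\tau$ was a stabilizer before the absorption. We are then left with the stabilizers $Z_{B_{j-1}}X_e$ and $Z_{B_{j-2}}X_{B_{j-1}}Z_e$, and a Hadamard gate on $e$ restores Eq. (8). Again no CNOT is needed.

**Case 3: $\tau$ is the last photon of a run.** Applying (F3) to $g_{B_{r+1}}$ and $g_{B_r}$ gives stabilizers

$$Z_\tau\otimes P,\qquad Z_{B_{r-1}}X_{B_r}\otimes P'.$$

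Their photonic parts commute with those in (I1) and are disjoint from those in (I2). Hence $P$ and $P'$ are safe. They anticommute with each other, so $P\notin\Lambda$.

Focus $P$ onto $Z_e$. Now $P'$ acts on $e$ by $X$ or $Y$. At most $n_e-1$ controlled-Pauli gates with control $e$, together with a phase gate, turn $P'$ into $X_e$. Each controlled-Pauli gate costs one CNOT. Those acting on locked emitters are CZ gates, so the locks are preserved.

Equation (8) now holds. We reserve $e$ and continue as in Case 2.

**Case 4: all remaining photons.** Here $\tau$ is the last photon of an ordinary class or the earlier end of a deleted link. Thus $L_\tau\subseteq L_{\tau-1}$. The stabilizers in the invariants do not involve photon $\tau$. Every stabilizer supported on $\tau$ and the emitters therefore has a safe emitter part.

If $\mathcal E\not\subseteq\Lambda$, focus an element of $\mathcal E\setminus\Lambda$. This decouples an emitter, into which we transfer the photon. We lock that emitter if some $(i,\tau)$ belongs to $L$.

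If $\mathcal E\subseteq\Lambda$, then (F2) and admissibility give

$$n_e-h(\tau)=\nu_\tau(L)\le\nu_{\tau-1}(L)\le n_e-h(\tau-1). \tag{9}$$

By (F1), $\dim\mathcal S_\tau-\dim\mathcal S_{\tau-1}\le1$. Some non-identity Pauli $\sigma_\tau$ thus commutes with $\mathcal S_\tau$, and (F3) gives a stabilizer $\sigma_\tau\otimes P$. We have $P\ne I$ because $G$ is connected. If $\tau$ has an earlier twin, then $\sigma=Z$. Otherwise, we arrange this by a gate on the photon. There are two possibilities:

- If $P\notin\Lambda$, focus it and absorb the photon. Lock the emitter if some $(i,\tau)$ belongs to $L$.
- If $P\in\Lambda$, collect this product of $Z$'s onto one of its emitters, absorb the photon, and undo the CNOTs. All existing locks are restored.

In the second possibility no new lock is required. Indeed, a link $(i,\tau)\in L$ would create a new relation, so that $\nu_{\tau-1}(L)>\nu_\tau(L)$. Also, $Z_iZ_\tau\in\mathcal S_\tau\setminus\mathcal S_{\tau-1}$ would give $h(\tau-1)\ge h(\tau)$. Together, these contradict Eq. (9).

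### D. Total CNOT count

Cases 3 and 4 each cost at most $2(n_e-1)$ CNOTs. By Lemma 2, they occur at most $60c+D$ times in total.

Once all photons are absorbed, the emitters are in a pure stabilizer state. This is locally equivalent to a graph state, so it can be disentangled with at most $n_e(n_e-1)/2$ CNOTs. By Eq. (1), this number is at most $(n_e-1)c$.

Using Eq. (7), the total is at most

$$2(n_e-1)(60c+48c\ln n_p)+(n_e-1)c.$$

All steps use linear algebra over $\mathbb F_2$ and run in polynomial time. Reversing the circuit proves Theorem 2. ∎

The hard graphs of Theorem 1 have $n_p=\mathcal O(n_e^4)$. Unless P = NP, the guarantee therefore cannot be improved to $n_e^{1-\epsilon}$ times any fixed power of $\log n_p$.

## V. Optimal resources for repeater graphs

The RGS $K_n^n$ is a complete graph on $n$ core photons, each with one leaf. We call a core photon together with its leaf an *arm*.

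**Theorem 3.** *Let $n\ge2$. If $G$ contains $K_n^n$ as an induced subgraph, every Clifford protocol for $G$ uses at least $n-2$ emitter CNOTs, for any ordering and any number of emitters. For $K_n^n$ itself, two emitters attain this bound.*

*Proof.* Take the network of a protocol and project the photons outside $K_n^n$ onto $|0\rangle$. (A similar passage to induced subgraphs is used for fusion counts in Ref. [20].) Each of their emissions becomes a single-qubit Clifford gate or a rank-one stabilizer projector.

Cut the wires at all projectors, including measurements. All $2n$ remaining photons lie in one connected component of the network. If this component has $\ell$ wires, it has at least $\ell-1$ CNOTs. It suffices to show that $\ell\ge n-1$.

On each arm, written in the order (core, leaf), consider the measurement settings

$$(Z,X),\qquad(Y,Z),\qquad(X,Y).$$

The emission basis of each of the two photons appears in exactly one setting. We can therefore choose, on every arm, a setting that avoids both emission bases.

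The operator $Z\otimes X$ on any arm is a stabilizer. So is the product of $Y\otimes Z$ on two arms, and on either arm we may replace $Y\otimes Z$ by $X\otimes Y$. If $a$ arms use the first setting, the chosen measurements thus determine $a+\max(n-a-1,0)\ge n-1$ independent stabilizers. At most $2^{2n-(n-1)}$ outcome strings can occur.

On the other hand, each measurement replaces an emission by a diagonal Clifford gate, up to normalization, and its two outcomes differ by a $Z$ on the wire. Commute these $Z$'s back to the $\ell$ initial single-qubit stabilizer states. Each initial state is either kept or flipped, according to a linear map $\mathbb F_2^{2n}\to\mathbb F_2^\ell$ of the outcomes. Strings with the same image have equal probability, so at least $2^{2n-\ell}$ strings occur. Comparing the two counts gives $\ell\ge n-1$.

The count $n-2$ was achieved in Refs. [4,8], and we include a circuit for completeness. Hadamard gates on the leaves and phase gates on the cores turn $|K_n^n\rangle$ into

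$$\sum_x i^{\,x_1\oplus\dots\oplus x_n}|x_1x_1\cdots x_nx_n\rangle .$$

Emitter 1 starts in $|+\rangle$ and emits the first arm. For each of the next $n-2$ arms, emitter 2 is prepared in $|+\rangle$, emits the arm, is added into emitter 1 by a CNOT, and is erased. Finally, emitter 1 undergoes the Clifford gate $|z\rangle\mapsto2^{-1/2}\sum_u i^{\,z\oplus u}|u\rangle$, emits the last arm, and is erased. ∎

The RGSs with several leaves per core and the encoded RGSs of Ref. [4] contain $K_n^n$ as an induced subgraph. The circuits with $n-2$ CNOTs reported there are therefore optimal among all Clifford protocols.

## VI. Conclusions

For a fixed ordering and the minimal number of emitters, the emitter CNOT count of a connected graph can be approximated within $\mathcal O(n_e\log n_p)$ in polynomial time. It cannot be approximated within $n_e^{1-\epsilon}$ unless P = NP. This settles the complexity question of Ref. [4] and supplies an optimizer whose guarantee has the best possible exponent of $n_e$. For repeater graphs, the numerically observed count $n-2$ is the true minimum at every size.

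## VII. Outlook

The constants in Theorem 2 have not been optimized, and we make no claim about typical small instances. Running the algorithm alongside an existing heuristic and keeping the better circuit retains the guarantee. It remains open whether the factor $\log n_p$ can be removed, and how well the count can be approximated when both the ordering and the number of emitters are free.

## Appendix A: Structure of an optimal protocol

Here we prove Lemma 2. Take the network of an optimal protocol and cut its wires at CNOTs and measurements into *segments*. A segment adjacent to no CNOT is a separate tensor factor. If it carried photons, it would carry all of them, forcing $n_e=1$. Hence at most $4c$ segments carry photons.

### 1. Stabilizers of a segment

Between emissions on a segment, the emitter undergoes only single-qubit Clifford gates. Divide the photons of the segment into consecutive *blocks* $A_1,\dots,A_\ell$, starting a new block whenever the intervening gate does not preserve the $Z$ axis.

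Up to Paulis, such a gate is a Hadamard gate between two diagonal gates, and diagonal gates can be moved onto the adjacent photons. The segment therefore has the usual caterpillar form of single-emitter generation [2]. Up to local gates, its tensor is

$$\sum_{u\in\mathbb F_2^\ell}(-1)^{\sum_j u_ju_{j+1}}\ |u_\ell\rangle\langle u_1|\otimes\bigotimes_j|u_j\rangle^{\otimes A_j}.$$

In this local frame, the photons of a block are twins with stabilizers $ZZ$. Moreover, $\gamma_j=Z_{A_{j-1}}X_{A_j}Z_{A_{j+1}}$ is a stabilizer for $1<j<\ell$.

For any stabilizer $g$, let $x_j,z_j\in\mathbb F_2$ indicate whether $g$ anticommutes with $Z_{A_j}$ and $X_{A_j}$, respectively. Commutation with $\gamma_j$ gives

$$z_j=x_{j-1}+x_{j+1},\qquad1<j<\ell. \tag{A1}$$

We will use the following consequence.

$(*)$ If $x_j=1$ and $j\ge3$, then $g$ acts on $A_{j-1}\cup A_{j-2}$. If $x_j=1$ and $j\le\ell-2$, it acts on $A_{j+1}\cup A_{j+2}$.

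### 2. Number of ordinary classes and runs

*For $4\le j\le\ell-3$, the block $A_j$ is a whole class.* Otherwise, some weight-two stabilizer has exactly one photon in $A_j$, so $(x_j,z_j)\ne(0,0)$. If $x_j=1$, then $(*)$ gives support on both sides of $A_j$. If $x_j=0$ and $z_j=1$, then $x_{j-1}=1$ or $x_{j+1}=1$, and $(*)$ gives support on a third block further out. Both cases contradict weight two.

*For $5\le j\le\ell-4$, the class $A_j$ is thin.* Its neighboring blocks are whole classes, so $\gamma_j$ is a joint. Any joint at $A_j$ acts on only one earlier and one later photon. By $(*)$, it has $x_{j\pm1}=x_{j\pm2}=0$. Equation (A1) gives $z_j=0$, and the definition of a joint then forces $x_j=1$. Using Eq. (A1) again gives $z_{j\pm1}=1$. The joint therefore equals $\gamma_j$ up to twin stabilizers.

Consecutive blocks in this range satisfy $A_j\to A_{j+1}$, so all blocks with $6\le j\le\ell-5$ lie in a run. Each segment thus meets at most ten ordinary classes, which gives at most $40c$ in total. Each run has two ordinary end classes of its own, so there are at most $20c$ runs.

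### 3. An admissible set of links

Let $L^*$ contain a link $(i,j)$ if $i$ is not the last photon of its block. For an omitted link, $i$ is the last photon of a block that is not a whole class. There are at most six such blocks per segment, so at most $24c$ links are omitted.

Now cut all $n_e$ wires just after emission $\tau$. For each $(i,j)\in L^*_\tau$, the block of $i$ contains a photon with index at least $j>\tau$. Its wire is therefore cut inside that block, where in a suitable basis it carries the value of $Z_i$. Different links of $L^*_\tau$ belong to different classes, and hence to different wires.

In $|G\rangle$, these operators $Z_i$ take only $2^{|L^*_\tau|-\nu_\tau(L^*)}$ joint values. Projecting the emitted photons onto these values leaves the state unchanged and removes all other values from those wires. The remaining wires have total dimension $2^{n_e-|L^*_\tau|}$. The Schmidt rank across the cut therefore satisfies

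$$2^{h(\tau)}\le2^{\,n_e-\nu_\tau(L^*)}.$$

This is Eq. (6), so $L^*$ is admissible. ∎
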